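\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\bt}{\bar{\theta}}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remarka}{Remark}
\newtheorem{lemme}{Lemma}

\title{Regularity and blow-up of solutions for compressible fluid models of Korteweg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
We study the breakdown of large smooth solutions of the Dunn--Serrin model of capillary fluids in $\R^3$, with coefficients depending on the density. In the isothermal case we prove that a solution stays smooth as long as its density is bounded, away from vacuum and uniformly continuous. Small oscillation at small scales is enough. Nothing is assumed on the velocity, and no relation is imposed between the coefficients. The same holds for the non isothermal model when the temperature is bounded.

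In the isothermal criterion, continuity cannot be dropped. For constant shear viscosity, capillarity and conductivity, and for any generalized van der Waals law including the ideal gas, we construct a smooth positive bulk viscosity and compactly supported perturbations of an equilibrium which blow up in finite time. The singularity is self-similar in the sense of Leray, and the density stays close to a constant.

\section{Introduction}
\subsection{The Korteweg model}
We consider the model of Dunn and Serrin \cite{DS} in the form studied by Haspot \cite{H1}, with internal energy affine in the temperature. The density $\rho$, the velocity $u$ and the temperature $\theta$ satisfy, for $x\in\R^3$,
$$
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\rho(\p_tu+u\cdot\n u)+\n P=\dv S+\dv K,\\
c_v\rho(\p_t\theta+u\cdot\n\theta)-\dv(\chi\n\theta)+\theta P_1(\rho)\dv u=S:\n u .
\end{cases}
\leqno{(NHV)}
$$
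The pressure obeys a generalized van der Waals law $P=P_0(\rho)+\theta P_1(\rho)$. The viscous and capillary tensors are
$$
S=\mu\big(\n u+\n u^{*}-\tfrac23\dv u\,I\big)+\zeta\dv u\,I,
$$
$$
K=\big(\rho\kappa\D\rho+\tfrac12(\kappa+\rho\kappa')|\n\rho|^2\big)I-\kappa\n\rho\otimes\n\rho ,
$$
so that $\dv K=\rho\n(\kappa\D\rho+\frac12\kappa'|\n\rho|^2)$. Here $c_v>0$ is a constant, and $P_0,P_1,\mu,\zeta,\kappa,\chi$ are smooth functions of $\rho\in(0,\infty)$ with
$$\mu>0,\qquad\zeta\ge0,\qquad\kappa>0,\qquad\chi>0 .$$
We set $\nu=\frac43\mu+\zeta$. The \emph{isothermal system} consists of the first two equations with $P_1\equiv0$. When we deal with it, every term containing $\theta$ is to be dropped.

\begin{definition}
Fix $\br,\bt>0$. A smooth solution on $[0,T)$ is a solution with $\rho>0$ and $(\rho-\br,u,\theta-\bt)\in C([0,T);H^k)$ for all $k$. It blows up at $T<\infty$ if $1/\rho$ or one of these norms is unbounded on $[0,T)$.
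\end{definition}
A solution which does not blow up at $T$ extends beyond $T$ by the local theory (see \cite{H1} and section \ref{slin}).

\subsection{Scaling and classical a priori estimates}
The system is invariant under Galilean transformations. It is also invariant under
\begin{equation}\label{scal}
(\rho,u,\theta)\longmapsto(\rho,ru,r^2\theta)(r^2t,rx),
\end{equation}
provided $P_0$ is replaced by $r^2P_0$. The $L^\infty$ norm of the density is thus critical.

With $e=\frac12\rho|u|^2+\frac12\kappa|\n\rho|^2$, the first two equations give
\begin{equation}\label{energy}
\p_te+\dv\big(eu-Su-Ku+\kappa\rho\dv u\,\n\rho\big)+S:\n u+u\cdot\n P=0 .
\end{equation}
Suppose that $\rho$, $1/\rho$ and $\theta$ are bounded on $[0,T)$. Then $\int S:\n u\gtrsim\|\n u\|_{L^2}^2$ by Korn's identity. The first and third equations give
$$\frac{d}{dt}\int\big((\rho-\br)^2+\rho(\theta-\bt)^2\big)\lesssim\|\n u\|_{L^2}^2+\|(\rho-\br,\theta-\bt)\|_{L^2}^2 .$$
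Adding a small multiple of this to the integral of (\ref{energy}) and using Gronwall's lemma, we get
\begin{equation}\label{glob}
u\in L^\infty(0,T;L^2),\qquad\n u\in L^2(0,T;L^2).
\end{equation}
These bounds are supercritical.

\section{Mathematical results}
Smooth solutions exist for a short time for general data, and globally near a stable equilibrium. This is due to Hattori and Li \cite{HL} and, in critical spaces, to Danchin and Desjardins \cite{DD} for the isothermal system and to Haspot \cite{H1} for $(NHV)$. These works leave open what happens to large solutions.

Nash \cite{N} suggested that a singularity of a viscous compressible flow should first show in the density or the temperature. Without capillarity, Sun, Wang and Zhang \cite{SWZ} proved that a bound on the density prevents blow-up for barotropic flows, under a restriction on the ratio of the viscosities. For heat conducting fluids see Feireisl, Wen and Zhu \cite{FWZ}. There a bound on the density controls the pressure, and the pressure is subcritical. This argument is not available for Korteweg fluids, whose stress contains $\rho\kappa\D\rho$. That term can play the role of the pressure of an incompressible fluid while the density hardly varies.

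To our knowledge, the known results for large smooth Korteweg flows in $\R^3$ which do not assume a bound on the velocity concern coefficients linked by algebraic relations, which provide an effective velocity. This is the setting of Haspot's vacuum criterion \cite{H2}, and of the global existence theorems of Huang, Meng and Zhang \cite{HMZ}, Huang, Gu and Lei \cite{HGL} and Gu, Huang, Meng and Zhou \cite{GHMZ}. In the same family, Gu and Huang \cite{GH} obtained implosions, in a range where the bulk viscosity is negative, by adapting the work of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. In an implosion the density tends to infinity.

The first theorem holds for all coefficients, in particular for constant ones.

\begin{theorem}\label{th1}
Let $J\subset(0,\infty)$ be a compact interval. There exists $\e_*>0$, depending only on $J$ and on the constitutive laws, with the following property. Consider a smooth solution on $[0,T)$, $T<\infty$, either of the isothermal system, or of $(NHV)$ with $\theta$ bounded. Assume that $\rho$ takes its values in $J$ and that, for some $r_0>0$,
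\begin{equation}\label{hyp}
|\rho(t,x)-\rho(t,y)|\le\e_*\qquad\mbox{whenever }|x-y|\le r_0,\ \ 0\le t<T .
\end{equation}
Then the solution does not blow up at $T$.
\end{theorem}

Thus an isothermal flow can break down in only three ways: the density becomes unbounded, it approaches vacuum, or it develops a jump of definite size. No assumption is made on the rate of blow-up. Condition (\ref{hyp}) is invariant under scaling, and it follows from any modulus of continuity. The theorem is a compressible counterpart of the pressure criterion of Seregin and \v Sver\'ak \cite{SS}, with a different proof.

The second theorem shows that the third kind of breakdown occurs.

\begin{theorem}\label{th2}
There is an absolute constant $C_0$ with the following property. Let $\mu,\kappa,\chi$ be positive constants and let $P_0,P_1$ be arbitrary smooth functions. Let $\br,\bt,\eta>0$ with $\kappa\br^3\ge C_0\mu^2$. Then there exist a smooth bulk viscosity $\zeta(\rho)>0$ and data
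$$(\rho_0-\br,u_0,\theta_0-\bt)\in C_c^\infty(\R^3),\qquad\rho_0>0,\quad\theta_0>0,$$
such that the smooth solution of $(NHV)$ blows up at a finite time $T$, while
$$|\rho-\br|\le\eta\quad\mbox{on }[0,T)\times\R^3 .$$
Moreover, as $\tau=T-t\to0$,
$$(\rho,\sqrt\tau\,u,\tau\theta)(t,\sqrt\tau\,x)\longrightarrow\Big(R(|x|),\,U(|x|)\frac{x}{|x|},\,\Theta(|x|)\Big)$$
locally uniformly. The profile is smooth, $R$ is strictly decreasing, and $U$ and $\Theta$ are positive on $(0,\infty)$. The same statement holds for the isothermal system.
\end{theorem}

The ideal gas, with any specific heat and any Prandtl number, is included. The local solutions of \cite[Theorem 4]{H1} are therefore not global in general. The singularity has the form proposed by Leray \cite{Le}, which is impossible for incompressible fluids \cite{NRS}. For compressible fluids without capillarity, non existence results for such profiles are in \cite{GIL}. Taking $P_1\equiv0$ shows that (\ref{hyp}) cannot be removed from Theorem \ref{th1} for the isothermal system.

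\begin{remarka}
The law $\zeta$ in Theorem \ref{th2} is constructed together with the solution. It may be chosen equal to any given smooth positive law outside $[\br-\eta,\br+\eta]$, but it is not constant. We do not decide whether blow-up with bounded density, or formation of vacuum, occurs when all the coefficients are constant.
\end{remarka}

Several tools are borrowed. The $\e$-regularity lemma follows Caffarelli, Kohn and Nirenberg \cite{CKN}, in the form given by Lin \cite{Li}, and the absorption of cubic terms is as in \cite{GP}. Cylinders following a mollified flow come from Vasseur \cite{V} and Vasseur and Yang \cite{VY}. Testing the momentum equation by a power of the velocity is classical \cite{Ho}, as is testing it by $\n\rho$ \cite{BDL}. The main new step is estimate (\ref{key}). It says that the capillary stress is small compared with the viscous stress, in a norm weighted by the velocity. Fitting a coefficient to a singular solution is a usual way of producing counterexamples for parabolic systems \cite{SJ}. The selection of unstable modes by Brouwer's theorem is also standard, see \cite{MRRS}.

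Section \ref{s3} contains the local estimates. Theorem \ref{th1} is proved in section \ref{s4} and Theorem \ref{th2} in section \ref{s5}. Two elementary lemmas are postponed to the appendix.

\section{Parabolic structure and local estimates}\label{s3}
In sections \ref{s3} and \ref{s4} the density takes its values in $J$. The constants in $\lesssim$ depend only on $J$ and on the constitutive laws. We write $Q_a=(-a^2,0]\times B_a$ and $Q_a(z)=z+Q_a$.

\subsection{Study of the linear part}\label{slin}
Set $W=(\n\rho,u)$ and $\widetilde W=(\n\rho,\rho u)$. We add the vanishing term $(\D-\n\dv)\n\rho$ to the right-hand side of $\p_t\n\rho=-\n\dv(\rho u)$. The first two equations then give
\begin{equation}\label{sys}
\p_t\widetilde W-\dv\big(A(\rho)\n\widetilde W\big)=\dv\mathcal B(\rho)(\widetilde W,\widetilde W)-(0,\n P),
\end{equation}
with $\mathcal B(\rho)$ bilinear. The eigenvalues of the symbol of $\dv(A\n\cdot)$ are $-|\xi|^2$, $-\mu|\xi|^2/\rho$ and $z_\pm|\xi|^2$, where
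$$z_\pm^2+\frac\nu\rho z_\pm+\rho\kappa=0 .$$
Their real parts are negative, so (\ref{sys}) is parabolic in the sense of Petrovskii. The same is true of the system for $(W,\theta)$ in non divergence form, which has the additional eigenvalue $-\chi|\xi|^2/(c_v\rho)$.

We use the classical theory of such systems \cite{E,So}, for bounded coefficients which are uniformly continuous at leading order:
\begin{itemize}
\item Interior $W^{2,1}_p$ estimates hold for $1<p<\infty$. Interior Schauder estimates hold if the coefficients are H\"older continuous.
\item On a bounded time interval, the Cauchy problem is well posed in $W^{2,1}_p$ for sources in $L^p$ and data in $W^{2-2/p,p}$. It is well posed in $H^k$ if all derivatives of the coefficients are bounded.
\end{itemize}
This gives a continuation principle.

\begin{lemme}\label{cont}
If $\rho\in J$ and $W,\n W,\theta,\n\theta$ are bounded on $[0,T)$, then there is no blow-up at $T$.
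\end{lemme}
{\bf Proof:} By the interior estimates, all derivatives are bounded on $[T/2,T)$. Then $(W,\theta-\bt)$ solves a homogeneous linear parabolic system whose coefficients have bounded derivatives, so its $H^k$ norms stay bounded. The mass equation bounds $\rho-\br$ in $L^2$. \cqfd

\subsection{Local energy estimate}
We now consider a solution rescaled by (\ref{scal}) with $r\le1$. We set $h=r^2+\sup|\theta|$, where $\theta$ is the rescaled temperature, so that $|P|\lesssim h$. We allow a frame whose origin moves along a curve $X(t)$. The relative velocity $v=u-\dot X$ then satisfies the same equations with the force $\rho f$, $f=-\ddot X(t)$. In such a frame we put $W=(\n\rho,v)$ and
$$E(a)=\sup_{-a^2<t\le0}\int_{B_a}|W|^2+\iint_{Q_a}|\n W|^2 .$$

\begin{lemme}\label{cacc}
Let $\frac12\le a<a'\le4$. Suppose that $|\rho-\rho_*|\le\e$ on $Q_{a'}$, where $\rho_*\in J$ is a constant and $\e$ is small enough. Then
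$$E(a)\lesssim\mathcal R:=(a'-a)^{-2}\Big(\iint_{Q_{a'}}\big(|W|^2+|W|^3\big)+h^2\Big)+\iint_{Q_{a'}}|f||W| .$$
\end{lemme}
{\bf Proof:} Let $\psi$ equal $1$ on $Q_a$ and vanish near the parabolic boundary of $Q_{a'}$, with $|\n\psi|^2+|\p_t\psi|\lesssim(a'-a)^{-2}$. Put
$$\mathcal E=\sup_t\int\psi^2|W|^2,\qquad\mathcal D_1=\iint\psi^2|\n v|^2,\qquad\mathcal D_2=\iint\psi^2|\n^2\rho|^2 .$$
We multiply (\ref{energy}) by $\psi^2$ and apply Korn's identity to $\psi v$. The flux is bounded by $|W|^3+|W||\n W|$, whence
\begin{equation}\label{c1}
\mathcal E+\mathcal D_1\lesssim\mathcal R+(\mathcal D_2\mathcal R)^{1/2}.
\end{equation}
Next we multiply the momentum equation by $\psi^2\n\rho/\rho$. The mass equation and two integrations by parts give
$$
\begin{aligned}
\int\psi^2\n\rho\cdot(\p_tv+v\cdot\n v)={}&\frac d{dt}\int\psi^2v\cdot\n\rho-\int\rho\psi^2\p_iv_j\p_jv_i\\
&-\int(\p_t\psi^2+v\cdot\n\psi^2)\,v\cdot\n\rho-\int\rho\,(v\cdot\n v)\cdot\n\psi^2 .
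\end{aligned}
$$
The stresses contribute
$$-\int\big(\kappa\D\rho+\tfrac12\kappa'|\n\rho|^2\big)\dv(\psi^2\n\rho)-\int(S-PI):\n\Big(\frac{\psi^2\n\rho}\rho\Big).$$
Since $\mathcal D_2\lesssim\iint\psi^2|\D\rho|^2+\mathcal R$, Young's inequality yields
\begin{equation}\label{c2}
\mathcal D_2\lesssim\mathcal E+\mathcal D_1+\mathcal R+\iint\psi^2|\n\rho|^4 .
\end{equation}
Finally $\int\psi^2|\n\rho|^4=-\int(\rho-\rho_*)\dv(\psi^2|\n\rho|^2\n\rho)$, so the last term is $\lesssim\e^2(\mathcal D_2+\mathcal R)$. We absorb it and combine (\ref{c1}) with (\ref{c2}). \cqfd

\subsection{An $\e$-regularity lemma}
\begin{lemme}\label{eps}
There is $\delta_0>0$ with the following property. Let a rescaled solution, with $f=0$, be smooth on $\overline{Q_1}$ and satisfy
$$\sup_{Q_1}|\rho-\rho_*|+h+\|W\|_{L^3(Q_1)}\le\delta_0 .$$
Then $\|(W,\n W,\theta,\n\theta)\|_{C^{1/4}(Q_{1/2})}\lesssim1$.
\end{lemme}
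{\bf Proof:} Let $Y(z,a)=(a^{-2}\iint_{Q_a(z)}|W|^3)^{1/3}$. We claim that there is $\sigma\in(0,\frac14)$ such that
\begin{equation}\label{decay}
Y(0,\sigma)+\sigma^2h\le\tfrac12\big(Y(0,1)+h\big)
\end{equation}
whenever the oscillation of $\rho$ and $Y(0,1)+h$ are small enough.

Suppose that (\ref{decay}) fails along a sequence with $\rho_n\to\rho_*$ uniformly and $m_n=Y_n(0,1)+h_n\to0$. By Lemma \ref{cacc}, $W_n/m_n$ is bounded in $L^\infty L^2\cap L^2H^1$ on $Q_{1/2}$, hence in $L^{10/3}$. By (\ref{sys}), $\widetilde W_n/m_n$ is bounded in $L^{3/2}W^{1,3/2}$, and its time derivative is bounded in $L^{3/2}W^{-1,3/2}$. By the Aubin--Lions lemma, a subsequence converges in $L^3(Q_{1/2})$. The limit solves
$$\p_t\widetilde W-\dv(A(\rho_*)\n\widetilde W)=-(0,\n\pi),\qquad|\pi|\lesssim1 .$$
The gradient of the fundamental solution of this system is integrable on bounded time intervals, so $|\widetilde W|\lesssim1$ on $Q_{1/4}$. Hence $\limsup Y_n(0,\sigma)/m_n\lesssim\sigma$. This is a contradiction if $\sigma$ was chosen small enough.

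Iterating (\ref{decay}), we get $Y(z,a)\lesssim\delta_0$ for every cylinder $Q_a(z)\subset Q_{3/4}$. Now let
$$N=|W|+|\n W|^{1/2}+|\n\theta|^{1/3},$$
and let $d(z)$ be the largest $d$ with $Q_d(z)\subset Q_{3/4}$. Suppose that $dN$ has a maximum larger than $2$, attained at $z$. We rescale $Q_{1/N(z)}(z)$ to $Q_1$. Then $N\le2$ on $Q_1$ and $N(0)=1$. The density is Lipschitz, and the lower order terms of the system for $(W,\theta)$ are bounded. The $W^{2,1}_p$ estimates therefore bound $(W,\n W,\theta,\n\theta)$ in $C^{1/4}(Q_{1/2})$. But $\|W\|_{L^3(Q_1)}+\sup|\theta|\lesssim\delta_0$, so interpolation gives $N(0)<1$ if $\delta_0$ is small.

Hence $dN\le2$, and the same estimates give the conclusion. \cqfd

\section{Regularity of solutions with continuous density}\label{s4}
We consider a solution as in Theorem \ref{th1}, with $\e_*=\e$ to be chosen. We shall compare $\n u$ with the Galilean invariant quantity
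$$\Pi=|\dv u|+|\n^2\rho|+|\n\rho|^2 .$$
Note that $|K|\lesssim\Pi$.

\subsection{Cylinders following the flow}
Fix an even $\varphi\in C_c^\infty(B_{1/8})$ with $\varphi\ge0$ and $\int\varphi=1$. Set $\varphi_r=r^{-3}\varphi(\cdot/r)$ and
$$\rho_r=\rho*\varphi_r,\qquad b_r=\frac{(\rho u)*\varphi_r}{\rho_r}.$$
For $z=(t,x)$ let $X$ solve $\dot X(s)=b_r(s,X(s))$ with $X(t)=x$. We define
$$\mathcal Q_r(z)=\{(s,y):\ t-16r^2<s\le t,\ |y-X(s)|<4r\},\qquad\mathcal A_rg(z)=r^{-5}\iint_{\mathcal Q_r(z)}g .$$
Since $\p_t\rho_r+\dv(\rho_rb_r)=0$, the Jacobians of the flow of $b_r$ lie between two positive constants depending only on $J$. By Fubini's theorem, for $g\ge0$ and $16r^2\le T/2<t'<T$,
\begin{equation}\label{fub}
\int_{T/2}^{t'}\!\int\mathcal A_rg\lesssim\int_0^{t'}\!\int g .
\end{equation}

By (\ref{hyp}), $|\rho-\rho_{r_0}|\le\e$. By (\ref{glob}), $\rho_{r_0}$ is Lipschitz on $[0,T)\times\R^3$, and $|b_r|=O(r^{-3/2})$. So $\mathcal Q_r(z)$ has diameter $O(r^{1/2})$. Consequently, for $r$ below a threshold depending on the solution,
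\begin{equation}\label{osc}
|\rho-\rho_{r_0}(z)|\le2\e\quad\mbox{on }\mathcal Q_r(z)\mbox{ and on }Q_{4r}(z).
\end{equation}

Given $\eta>0$, we say that $z=(t,x)$ is \emph{$r$-good} if
$$|\n u(t,\cdot)|\le r^{-2}\ \mbox{ on }B_{r/4}(x)\qquad\mbox{and}\qquad\Pi(z)\le\eta r^{-2}.$$
For $L>0$ we introduce the damped gradient
$$G_L=\min(1,|u|/L)^{2/3}\,|\n u| .$$
Dyadic numbers are the integer powers of $2$. In the next statement it is essential that $\delta$ does not depend on $\eta$.

\begin{proposition}\label{good}
There is $\delta>0$, and for each $\eta>0$ there is $\e(\eta)>0$, both depending only on $J$ and the laws, such that the following holds if $\e\le\e(\eta)$. There is a dyadic $r_1\le1$, depending on the solution, with $16r_1^2\le T/2$ and with this property. Let $r\le r_1$ be dyadic, and let $z=(t,x)$ be $\frac r2$-good, with $T/2\le t<T$. Let $L$ be the dyadic number with $L/2<\max(|u(z)|,1/r)\le L$. If
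$$\mathcal A_r(G_L^{9/5})(z)\le(\delta r^{-2})^{9/5},$$
then $z$ is $r$-good.
\end{proposition}
{\bf Proof:} We rescale so that $r=1$ and $t=0$; then $L\ge1$. We work in the frame of $X$, where $\mathcal Q_r(z)$ becomes $Q_4$, and set $v=u-\dot X$. We take $\e$ and $r_1$ so small that (\ref{osc}) holds and $2\e+h\le\delta$. Since $z$ is $\frac12$-good and $\dot X(0)$ is an average of $u$ over $B_{1/8}$,
\begin{equation}\label{X0}
|\dot X(0)-u(z)|\le\tfrac12 .
\end{equation}

\subsubsection*{1) Energy in the moving frame}
By the definition of $b_r$ we have $\int\rho v\varphi=0$ at all times. Differentiating this identity gives
$$f\int\rho\varphi=-\int(\rho v\otimes v+PI-S-K)\n\varphi .$$
We integrate by parts in the terms containing $\n v$ or $\D\rho$, and get
\begin{equation}\label{acc}
|f(t)|\lesssim\int_{B_{1/8}}\big(|W|+|W|^2\big)+h .
\end{equation}
By H\"older's inequality, the force term of Lemma \ref{cacc} is then bounded by the other terms.

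Let $M_a$ be the norm of $v$ in $L^{9/5}(-a^2,0;L^{9/2}(B_a))$. For $1\le a\le4$, the H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{int}
\begin{gathered}
\iint_{Q_a}|v|^2\lesssim E(a)^{1/10}M_a^{9/5},\qquad\iint_{Q_a}|v|^3\lesssim E(a)^{3/5}M_a^{9/5},\\
\iint_{Q_a}|\n\rho|^4\lesssim\e^2(1+E(a)).
\end{gathered}
\end{equation}
Let $k\in\{1,2\}$. Lemma \ref{cacc} and Young's inequality yield, for $k\le a<a'\le2k$,
$$E(a)\le\tfrac12E(a')+C(a'-a)^{-8}\big(M_{2k}^2+M_{2k}^{9/2}+\delta\big).$$
The usual iteration on radii \cite[Lemma V.3.1]{Gi} removes the first term on the right. Thus
\begin{equation}\label{EM}
E(k)\lesssim M_{2k}^2+M_{2k}^{9/2}+\delta,\qquad k=1,2.
\end{equation}

\subsubsection*{2) A first bound on the relative velocity}
The map $\mathcal V(\xi)=\min(1,|\xi|/L)^{2/3}\xi$ is a bijection of $\R^3$, and $|\n\mathcal V(u)|\lesssim G_L$. Its differential is symmetric and bounded below by $\min(1,|\xi|/L)^{2/3}$. Hence
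\begin{equation}\label{mono}
|\mathcal V(\xi)-\mathcal V(\xi')|\gtrsim\min\Big(1,\frac{|\xi|+|\xi'|}L\Big)^{2/3}|\xi-\xi'| .
\end{equation}
Let $g(t)=\|G_L(t)\|_{L^{9/5}(B_4)}$, so that $\|g\|_{L^{9/5}}\le\delta$. Let $c(t)$ be such that $\mathcal V(c)$ is the mean of $\mathcal V(u)$ over $B_4$. The Sobolev--Poincar\'e inequality gives $\|\mathcal V(u)-\mathcal V(c)\|_{L^{9/2}(B_4)}\lesssim g$. Moreover $|\dot X-c|\lesssim\|u-c\|_{L^1(B_4)}$. So (\ref{mono}) implies
\begin{equation}\label{v1}
|\dot X-c|+\|v\|_{L^{9/2}(B_4)}\lesssim g+L^{2/5}g^{3/5}.
\end{equation}
We also have
\begin{equation}\label{v2}
\|v(t)\|_{L^{9/2}(B_4)}\lesssim g(t)\qquad\mbox{if }|\dot X(t)|\ge L/4 .
\end{equation}
Indeed, if $|c|\ge L/8$ this follows from (\ref{mono}). Otherwise $|\dot X-c|\ge L/8$, so (\ref{v1}) forces $g\gtrsim L$, and then (\ref{v1}) gives (\ref{v2}).

By (\ref{v1}), $M_4\lesssim\delta^{3/5}L^{2/5}$. Then (\ref{EM}) gives $E(2)\lesssim\delta L^{9/5}$, and (\ref{int}) gives $\iint_{Q_2}|W|^2\lesssim\delta L^{9/10}$. By (\ref{acc}),
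\begin{equation}\label{slow}
\int_{-4}^0|\ddot X|\,dt\lesssim\delta^{1/2}L .
\end{equation}

\subsubsection*{3) Improvement and conclusion}
If $L<4$, we already have $M_2\lesssim\delta^{3/5}$. If $L\ge4$, then $|u(z)|>L/2$. For small $\delta$, (\ref{X0}) and (\ref{slow}) then give $|\dot X|\ge L/4$ on $[-4,0]$, so $M_2\lesssim\delta$ by (\ref{v2}).

In both cases (\ref{EM}) gives $E(1)\lesssim\delta$. Hence
$$\|W\|_{L^3(Q_1)}+\int_{-1}^0|\ddot X|\,dt\lesssim\delta^{1/2}.$$
We pass to the Galilean frame of velocity $\dot X(0)$. For small $\delta$, its cylinder $Q_{3/4}$ lies inside the moving cylinder $Q_1$, and $\|W\|_{L^3(Q_{3/4})}\lesssim\delta^{1/2}$ in the new frame. Lemma \ref{eps} bounds $(W,\n W)$ in $C^{1/4}(Q_{3/8})$. By interpolation, $|\n u|\le1$ on $Q_{1/4}$ if $\delta$ is small. This fixes $\delta$.

Finally $\n^2\rho$ and $\p_t\rho=-\dv(\rho v)$ are bounded in $C^{1/4}(Q_{3/8})$, while $\rho$ oscillates by at most $4\e$. By interpolation, $\n\rho$, $\n^2\rho$ and $\p_t\rho$ are $O(\e^{\alpha})$ at $z$, for an absolute $\alpha>0$. The same is true of $\dv u=-(\p_t\rho+v\cdot\n\rho)/\rho$. Hence $\Pi(z)\le\eta$ if $\e\le\e(\eta)$. \cqfd

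\subsection{Proof of Theorem \ref{th1}}
Let $w=|u|^{5/4}1_{\{|u|\ge1\}}$ and, for $T/2<t'<T$,
$$\mathcal D(t')=\int_0^{t'}\!\int(1+|u|)^{5/4}|\n u|^2<\infty .$$
We write $C'$ for constants which may depend on the solution but not on $t'$.

\subsubsection*{1) First step: smallness of the capillary stress}
We claim that
\begin{equation}\label{key}
\int_{T/2}^{t'}\!\int w\,\Pi^2\le C\,\frac{\eta^2}{\delta^2}\,\mathcal D(t')+C' .
\end{equation}
By smoothness, each $z$ is $r$-good for all small $r$. The $r_1$-good points contribute at most $C'\iint w$, which is bounded by (\ref{glob}).

For any other $z$, let $r\le r_1$ be a dyadic number such that $z$ is $\frac r2$-good but not $r$-good. With $L\ge1$ as in Proposition \ref{good}, we have
$$w\,\Pi^2(z)\le16\eta^2L^{5/4}r^{-4},\qquad\mathcal A_r(G_L^{9/5})(z)>(\delta r^{-2})^{9/5}.$$
For a small absolute constant $c$, the part of $G_L$ below $c\delta r^{-2}$ accounts for at most half of this lower bound. By Chebyshev's inequality and (\ref{fub}), the set of points corresponding to a given pair $(r,L)$ has measure
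$$\lesssim(\delta r^{-2})^{-9/5}\int_0^{t'}\!\int G_L^{9/5}\,1_{\{G_L\ge c\delta r^{-2}\}} .$$
We multiply by $\eta^2L^{5/4}r^{-4}$ and sum over $r$, then over $L$. Both sums are geometric:
$$\sum_rr^{-2/5}1_{\{G_L\ge c\delta r^{-2}\}}\lesssim\Big(\frac{G_L}\delta\Big)^{1/5},\qquad\sum_{L\ge1}L^{5/4}\min\Big(1,\frac{|u|}L\Big)^{4/3}\lesssim(1+|u|)^{5/4}.$$
This proves (\ref{key}).

\subsubsection*{2) Second step: a subcritical bound on the velocity}
Let $F(\xi)=(|\xi|-1)_+^{13/4}$. This function is convex and of class $C^2$, and
$$|F'(u)|\lesssim w|u|,\qquad|F''(u)|\lesssim w,\qquad F''(u)\ge\big(c(1+|u|)^{5/4}-C\big)I .$$
Testing the momentum equation by $F'(u)$ gives
$$\frac d{dt}\int\rho F(u)+\int S:\n F'(u)=\int(PI-K):\n F'(u).$$
We write $\mu(\rho)=\mu_0+O(\e)$, where $\mu_0=\mu(\rho_{r_0})$ satisfies $|\n\mu_0|\le C'$. The term $\mu_0\n u:\n F'(u)$ is coercive. For the transposed gradient, with $F_i=\p_iF(u)$, two integrations by parts give
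$$\int\mu_0\,\p_iu_j\,\p_jF_i=\int\mu_0\dv u\,\p_iF_i+\int\big(\p_i\mu_0\dv u-\p_j\mu_0\,\p_iu_j\big)F_i .$$
The terms containing $\dv u$ or $K$ are controlled by $\Pi$, and $P$ is bounded. Hence, for small $\e$,
$$\frac d{dt}\int\rho F(u)+c\int(1+|u|)^{5/4}|\n u|^2\le C\int w\,\Pi^2+C'\int\big(F(u)+|u|^2+|\n u|^2\big).$$
Here $c$, $C$ and $\delta$ depend only on $J$ and the laws. We choose $\eta$ so small that, after integration over $(T/2,t')$, the term $\mathcal D(t')$ from (\ref{key}) is absorbed by the left-hand side. We then require $\e\le\e(\eta)$. Gronwall's lemma and (\ref{glob}) give
$$u\in L^\infty(0,T;L^{13/4}).$$

\subsubsection*{3) Third step: continuation}
We rescale a cylinder $Q_{2r}(z)$ of the original frame to $Q_2$. The rescaled velocity is $O(r^{1/13})$ in $L^3(Q_2)$, uniformly in $z$. We apply Lemma \ref{cacc} with $f=0$, together with (\ref{osc}), the last inequality of (\ref{int}) and the iteration on radii. This gives $E(1)\lesssim\e$ for small $r$.

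If $\e$ is small enough, Lemma \ref{eps} thus applies at a fixed scale $r$ around every point with $T/2\le t<T$. So $W,\n W,\theta,\n\theta$ are bounded, and Lemma \ref{cont} ends the proof. \cqfd

\section{Self-similar blow-up}\label{s5}
From now on $\mu,\kappa,\chi$ are constants, and the notation of section \ref{s4} is no longer in force. The isothermal case of Theorem \ref{th2} follows by taking $P_1\equiv0$.

\subsection{Construction of the profile}
With $\tau=1-t$ and $y=|x|/\sqrt\tau$, we look for a solution of $(NHV)$ with $P_0=0$ of the form
\begin{equation}\label{ss}
\rho_*=R(y),\qquad u_*=\tau^{-1/2}U(y)\frac x{|x|},\qquad\theta_*=\tau^{-1}\Theta(y).
\end{equation}
Set $D=U'+2U/y$, $V=U+y/2$ and $B=\frac12(yU+U^2)$. Since $u_*$ is a gradient, the system reads
\begin{gather}
VR'+RD=0,\label{p1}\\
RB'+(\Theta P_1(R))'=(\nu(R)D)'+\kappa R(\D R)',\label{p2}\\
c_vR(\Theta+V\Theta')-\chi\D\Theta+\Theta P_1(R)D=\zeta(R)D^2+\tfrac43\mu(U'-U/y)^2 .\label{p3}
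\end{gather}
We call a function of $y$ \emph{regular} if it is a smooth function of $s=y^2/(1+y^2)$ on the closed interval $[0,1]$.

\begin{proposition}\label{prof}
Let $\kappa\br^3\ge C_0\mu^2$. There are a smooth law $\zeta>0$ and a solution of (\ref{p1})--(\ref{p3}) with the following properties. The functions $R$, $yU$ and $\Theta$ are regular, the field $U(|x|)x/|x|$ is smooth, $U>0$ on $(0,\infty)$, $\Theta>0$, and $\Theta(\infty)=0$. The function $R$ decreases strictly to $\br$, and $R(0)-\br$ is as small as we wish.
\end{proposition}
{\bf Proof:} We prescribe $U$, solve for $R$ and $\Theta$, and read off the viscosity from (\ref{p2}).

\subsubsection*{1) Velocity and density}
Let $Z=Z_a$ be the function of Lemma \ref{lemZ} in the appendix, with $a$ close to $a_0$. For small $\e>0$ we set
$$\ell=(16\kappa\br)^{1/4},\qquad\xi=y^2/\ell^2,\qquad U=\e\,Z(\xi)/y^2 .$$
Then $yU$ is regular, $U/y$ is a smooth function of $y^2$, and
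$$D=\frac{2\e Z'(\xi)}{\ell^2y}=\e\,s(1-s)\times(\mbox{a positive regular function}).$$
Equation (\ref{p1}) is solved by $R=\br\exp\int_y^\infty D/V$. This function is regular, $R=\br+O(\e)$, and $dR/ds<0$ on $[0,1]$. Thus $s\mapsto R$ is a diffeomorphism of $[0,1]$ onto $[\br,R(0)]$.

Define
$$\Sigma_0(y)=-\int_y^\infty R\,(B-\kappa\D R)'\,dy .$$
The function $\Sigma_0/\e$ is smooth in $(\e,a,s)$ up to $\e=0$, and vanishes at $s=1$. To first order in $\e$,
$$R'=-\frac{4\e\br Z'}{\ell^2y^2},\qquad-\kappa\D R=\frac{\e Z''}{2y},\qquad B-B(\infty)=\frac{\e(Z-\sqrt\xi)}{2y}.$$
Therefore
\begin{equation}\label{lin}
\frac{\Sigma_0}\e\Big|_{\e=0}=\frac{\br}{2y}\big(Z+Z''-\sqrt\xi\big).
\end{equation}
Equation (\ref{p2}) will hold if
\begin{equation}\label{nu}
\nu(R)D=\Sigma:=\Sigma_0+\Theta P_1(R).
\end{equation}

\subsubsection*{2) Temperature}
When (\ref{nu}) is inserted in (\ref{p3}), the terms containing $P_1$ cancel. We are left with the linear equation
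\begin{equation}\label{heat}
\mathcal T\Theta:=c_vR(\Theta+V\Theta')-\chi\D\Theta=H:=D\Sigma_0+\tfrac43\mu\big((U'-U/y)^2-D^2\big).
\end{equation}
The function $H$ is regular and $|H|\le C\e^2(1+y^2)^{-2}$. For a large constant $k$, independent of $\e$,
$$\mathcal T\frac1{k+y^2}\ge\frac{c_v\br(k-2\sup yU)-2\chi}{(k+y^2)^2}\ge\frac1{(k+y^2)^2},\qquad\mathcal T(k+y^2)>0 .$$
We solve (\ref{heat}) on increasing balls and use these two barriers. This gives a unique bounded solution, which is radial and satisfies $|\Theta|\le C\e^2(1+y^2)^{-1}$. By elliptic regularity it is smooth and $O(\e^2)$ in $C^2_{loc}$. By uniqueness it depends continuously on $a$.

Near infinity put $\sigma=y^{-2}$ and $\Theta=\sigma\Gamma(\sigma)$, so that $\Gamma$ is bounded. Equation (\ref{heat}) becomes
$$4\chi\sigma^2\Gamma''+\big(c_vR(1+2\sigma yU)+10\chi\sigma\big)\Gamma'+\big(2\chi+2c_vR\,yU\big)\Gamma=-H/\sigma^2 .$$
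By Lemma \ref{lemode}, $\Gamma$ is smooth up to $\sigma=0$. Hence $\Theta$ and $\Sigma$ are regular, and vanish at $s=1$.

\subsubsection*{3) Viscosity}
By (\ref{lin}) and Lemma \ref{lemZ},
$$\frac{\Sigma(0)}\e=\frac{\br}{2\ell}\Big(\frac a{a_0}-1\Big)+O(\e).$$
The intermediate value theorem gives $a=a_0+O(\e)$ such that $\Sigma(0)=0$. Then $\Sigma$ vanishes at both zeros of $D$, which are simple in the variable $s$. So $\Sigma/D$ is regular.

The difference between $\Sigma/\e$ and the function (\ref{lin}) with $a=a_0$ is even in $y$, vanishes at $y=0$, is $O(\e)$ in $C^2_{loc}$, and is $O(\e y^{-2})$ at infinity. It is therefore $O(\e s(1-s))$. Uniformly on $[0,\infty]$ we obtain
$$\frac\Sigma D=\sqrt{\kappa\br^3}\ \frac{Z+Z''-\sqrt\xi}{Z'}\Big|_{a=a_0}+O(\e)\ge n_0\sqrt{\kappa\br^3}-O(\e).$$
With $C_0=4/n_0^2$ and $\e$ small, this is larger than $\frac43\mu$. We define $\zeta$ on $[\br,R(0)]$ by
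$$\zeta(R(y))=\frac{\Sigma(y)}{D(y)}-\frac43\mu .$$
This function is smooth and positive up to the endpoints, and we extend it to a smooth positive function on $(0,\infty)$. Now (\ref{p1})--(\ref{p3}) hold.

Finally, in (\ref{p3}) the coefficient $c_vR+P_1(R)D$ of $\Theta$ is positive for small $\e$. The right-hand side is nonnegative and not identically zero, and $\Theta(\infty)=0$. So $\Theta>0$ by the strong maximum principle. \cqfd

\subsection{Proof of Theorem \ref{th2}}
We fix a profile with $R(0)-\br\le\eta/2$. Its velocity decays only like $1/|x|$, so it has infinite energy. We truncate it, and restore $P_0$ and $\bt$, by adjusting finitely many parameters.

By (\ref{scal}) it suffices to find, for some $\lambda>0$, a solution blowing up at $t=1$ when $(P_0,\bt)$ is replaced by $(\lambda P_0,\lambda\bt)$. We write
$$\rho=\rho_*+q,\qquad u=u_*+v,\qquad\theta=\lambda\bt+\theta_*+\vartheta,\qquad Y=(q,v,\vartheta).$$
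We use the Banach space $\mathcal X$ with norm
$$\|Y\|=|q(0)|+\|(\n q,v,\vartheta)\|_{W^{5/3,6}(\R^3)} .$$
It is reflexive, and $C_c^\infty$ is dense in it. The norm controls $(\n q,v,\vartheta)$ in $W^{1,\infty}$, and $|q(x)|\le C(1+|x|)^{1/2}\|Y\|$. We also set $\|Y\|_*=\|Y\|+\|q\|_{L^\infty}$.

Let $\beta\in(0,\frac12)$, to be chosen, and $t_1=1-\beta^2$. The scaling which maps $[t_1,1)$ onto $[0,1)$ leaves (\ref{ss}) invariant. It changes $\lambda$ into $\beta^2\lambda$, and $Y$ into
$$\mathcal SY=(q,\beta v,\beta^2\vartheta)(\beta\,\cdot).$$
It preserves $q(0)$ and $\|q\|_{L^\infty}$. It multiplies the norm of $(\n q,v,\vartheta)$ by at most $C\beta^{1/2}$, with $C$ independent of $\beta$.

\subsubsection*{1) First step: the linearized problem}
Consider the system linearized at (\ref{ss}), with $\lambda=0$, on $[0,t_1]$. As in section \ref{slin}, the equations for $(\n q,v,\vartheta)$ form a parabolic system with smooth bounded coefficients. The function $q$ itself appears only multiplied by coefficients which are $O(|x|^{-2})$ at infinity. These terms are bounded from $\mathcal X$ to $L^6$, and $q(t,0)$ solves an ordinary differential equation. They can therefore be treated by iteration on short time intervals.

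So the problem is well posed for data in $\mathcal X$ and sources in $L^6_{t,x}$, with $(\n q,v,\vartheta)\in W^{2,1}_6$. The mass equation gives $|\p_tq|\le C\|Y(t)\|$, so the evolution is also bounded for $\|\cdot\|_*$. Let $\mathcal LY_0=\mathcal SY(t_1)$.

Let $Y^0$ solve the system linearized at the constant state $(\br,0,0)$, with the same data. Then $(\n q^0,v^0,\vartheta^0)(t_1)$ is bounded by $C\|Y_0\|$, with $C$ independent of $\beta$. We claim that $Y_0\mapsto Y(t_1)-Y^0(t_1)$ is compact.

Take data tending weakly to $0$. By interior regularity, the solutions $Y$ tend to $0$ in $C^\infty_{loc}$ for $t>0$. The difference $Y-Y^0$ solves the constant coefficient system, with a source made of $Y$ and its derivatives multiplied by coefficients which decay at infinity. This source is bounded in $L^6_{t,x}$, and it tends to $0$ in $L^6((t_0,t_1)\times\R^3)$ for each $t_0>0$. By parabolic smoothing, the times in $(0,t_0)$ contribute $O(t_0^{5/6})$ at time $t_1$. The component $q(t_1,0)$ has rank one. This proves the claim.

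Thus $\mathcal L$ is a compact perturbation of an operator of norm at most $C\beta^{1/2}$. We fix $\beta$ so that this is less than $\frac12$. We then choose $\omega\in(\frac12,1)$ such that the circle of radius $\omega$ does not meet the spectrum of $\mathcal L$. Let $\mathbb P_s$ and $\mathbb P_u$ be the spectral projections inside and outside this circle. The rank of $\mathbb P_u$ is finite, and
\begin{equation}\label{dich}
\sum_{n\ge0}\omega^{-n}\|\mathcal L^n\mathbb P_s\|+\sum_{n\ge0}\omega^n\|\mathcal L^{-n}\mathbb P_u\|<\infty .
\end{equation}
By density, there is a finite dimensional space $\mathcal F\subset C_c^\infty$ which $\mathbb P_u$ maps bijectively onto its range.

\subsubsection*{2) Second step: the nonlinear problem on one interval}
The nonlinear terms in the equations for $(\n q,v,\vartheta)$ are of three kinds:
\begin{itemize}
\item factors $O(q)$ multiplied by $(\n q,v,\vartheta)$ or their derivatives of order at most two;
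\item products of $(\n q,v,\vartheta)$ and their first derivatives;
\item factors $O(q^2)$ multiplied by functions which are $O(|x|^{-2})$ at infinity.
\end{itemize}
In $L^6_{t,x}$, each of them is bounded by the norm of $Y$ in the solution space, multiplied by the sum of that norm and $\|q\|_{L^\infty}$. The corresponding Lipschitz bounds hold as well. The terms containing $\lambda$ are multiples of $\n\rho$ or $\dv u$, and they are $O(\lambda)$ in $L^6_{t,x}$. Finally,
$$\p_tq=-\dv(\rho_*v+qu_*+qv)$$
is bounded by $C\|Y(t)\|$ as long as $|q|\le1$.

If $\|Y_0\|_*+\lambda$ is small, the contraction principle therefore gives a unique solution on $[0,t_1]$. The map $\Phi_\lambda(Y_0)=\mathcal SY(t_1)$ is continuous for $\|\cdot\|_*$, and
\begin{equation}\label{step}
\begin{gathered}
\|\Phi_\lambda(Y_0)-\mathcal LY_0\|\le C\big(\|Y_0\|_*\|Y_0\|+\lambda\big),\\
\sup_{t\le t_1}\|Y(t)\|+\sup_{t\le t_1}\|q(t)-q(0)\|_{L^\infty}\le C\big(\|Y_0\|+\lambda\big).
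\end{gathered}
\end{equation}
In the last line $q(0)$ denotes the initial datum of $q$.

\subsubsection*{3) Third step: choice of the data}
Let $\delta$ be small, $\lambda=\delta^{3/2}$ and $\lambda_n=\beta^{2n}\lambda$. Let $\phi\in C_c^\infty$, with $0\le\phi\le1$, be a dilated cut-off equal to $1$ on a large ball. We take this ball so large that it contains the supports of the elements of $\mathcal F$, and that
$$Y_c=-(1-\phi)\,(\rho_*-\br,u_*,\theta_*)\big|_{t=0}$$
satisfies $\|Y_c\|_*\le\delta^{3/2}$. This is possible because the tail $1/|x|$ belongs to $L^6$.

For $e\in\mathcal F$ define
$$Y_0=Y_c+e,\qquad Y_{n+1}=\mathcal LY_n+N_n,\qquad N_n=c_n\big(\Phi_{\lambda_n}(Y_n)-\mathcal LY_n\big).$$
Here $c_n\in[0,1]$ is a continuous function of $\|Y_n\|$ and $\|q_n\|_{L^\infty}$. It equals $1$ if $\|Y_n\|\le\delta\omega^n$ and $\|q_n\|_{L^\infty}\le\sqrt\delta$. It equals $0$ if one of these two bounds is exceeded by a factor $2$, and in that case $N_n=0$.

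Each $N_n$ is continuous in $e$. Since $\beta^2<\omega$, (\ref{step}) gives $\|N_n\|\le C\delta^{3/2}\omega^n$. By (\ref{dich}), the map
$$e\longmapsto-(\mathbb P_u|_{\mathcal F})^{-1}\Big(\mathbb P_uY_c+\sum_{n\ge0}\mathcal L^{-n-1}\mathbb P_uN_n\Big)$$
is continuous, with values in a ball of radius $C\delta^{3/2}$. Brouwer's theorem gives a fixed point. For this $e$,
$$Y_n=\mathcal L^n\mathbb P_sY_0+\sum_{k<n}\mathcal L^{n-k-1}\mathbb P_sN_k-\sum_{k\ge n}\mathcal L^{n-k-1}\mathbb P_uN_k .$$
Hence $\|Y_n\|\le C\delta^{3/2}\omega^n\le\delta\omega^n$. If $c_k=1$ for all $k<n$, then (\ref{step}) gives
$$\|q_n\|_{L^\infty}\le\|q_0\|_{L^\infty}+C\sum_{k<n}(\delta\omega^k+\lambda_k)\le C\delta\le\sqrt\delta ,$$
so $c_n=1$. By induction the truncation is never active, and $Y_{n+1}=\Phi_{\lambda_n}(Y_n)$ for all $n$.

Putting the time intervals together, we obtain a solution on $[0,1)$. Its data differ from $(\br,0,\lambda\bt)$ by an element of $C_c^\infty$. The initial temperature is positive for small $\delta$, because $\Theta$ has a positive lower bound on the supports of the elements of $\mathcal F$. By uniqueness in the second step and Lemma \ref{cont}, this solution is the smooth solution issued from these data.

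By (\ref{step}), $|q|\le C\delta\le\eta/2$ at all times, and the rescaled perturbation tends to $0$ in $\mathcal X$ as $t\to1$. This gives the convergence to the profile. In particular $\|u(t)\|_{L^\infty}\ge c(1-t)^{-1/2}$ near $t=1$, so the solution blows up. \cqfd

\section{Appendix}
\begin{lemme}\label{lemZ}
Let $b=50$, $\Lambda=10\cdot51^7$ and $a_0=\frac4{15}b^{7/2}\Lambda^{-1/2}\in(0,1)$. For $0<a<1$ and $\xi\ge0$ set
$$Z_a(\xi)=\xi^{5/2}(\xi+a)(\xi+b)^{-7/2}(\xi+\Lambda)^{1/2}.$$
Then $\xi Z_a'/Z_a$ lies between two positive constants, and $(Z_a+Z_a''-\sqrt\xi)/\sqrt\xi$ equals $a/a_0-1$ at $\xi=0$. For $a=a_0$ there is $n_0>0$ such that
$$Z+Z''-\sqrt\xi\ge n_0Z'\qquad\mbox{on }(0,\infty).$$
\end{lemme}
{\bf Proof:} Put $g=Z/\xi^{5/2}$ and
$$p=\frac{\xi Z'}Z=\frac52+\frac\xi{\xi+a}-\frac72\,\frac\xi{\xi+b}+\frac\xi{2(\xi+\Lambda)}.$$
Since $a<b$, $p$ is positive, with $p(0)=\frac52$ and $p(\infty)=\frac12$. Also $\xi p'\ge-\min(\frac78,\,0.07\,\xi)$. We have
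$$m:=\frac{Z+Z''-\sqrt\xi}{\sqrt\xi}=g\,(\xi^2+p^2-p+\xi p')-1,\qquad g(0)=\frac{4a}{15a_0},$$
which gives $m(0)=a/a_0-1$. Now take $a=a_0$.

If $\xi\le2$, then $p\ge\frac52+\frac\xi3-0.07\,\xi\ge\frac52+\frac\xi4$. Hence $g$ is increasing, $g\ge\frac4{15}$, and $p^2-p\ge\frac{15}4+\xi$. So $m\ge\xi/5$.

If $\xi\ge2$, then $p^2-p+\xi p'\ge-\frac98$ and $(1+b/\xi)^7\le1+51^7/\xi$. Hence
$$(\xi^2g)^2\ge\frac{1+\Lambda/\xi}{1+51^7/\xi}\ge1+\frac9{\xi+1}.$$
It follows that $1+m>0$ and
$$(1+m)^2\ge\Big(1+\frac9{\xi+1}\Big)\Big(1-\frac9{4\xi^2}\Big)\ge1+\frac9{\xi+1}-\frac9{\xi^2}\ge1+\frac1\xi .$$
So $m\ge1/(3\xi)$.

Finally $(Z+Z''-\sqrt\xi)/Z'=m/(p\,\xi g)$ and $\xi g\le C\min(\xi,1/\xi)$, which gives $n_0$. \cqfd

\begin{lemme}\label{lemode}
Let $a_1,a_2,a_3$ be smooth on $[0,\sigma_0]$, with $a_1(0)>0$. Every bounded solution of $\sigma^2\Gamma''+a_1\Gamma'=a_2\Gamma+a_3$ on $(0,\sigma_0]$ is smooth up to $\sigma=0$.
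\end{lemme}
{\bf Proof:} We decrease $\sigma_0$ so that $a_1>0$ and $\sigma^2/a_1$ is increasing. Let $\Psi_t$ be the flow of $\dot\sigma=-\sigma^2/a_1(\sigma)$, and let $k=(a_2\Gamma+a_3)/a_1$. Then
$$\Gamma'(\sigma)=\int_0^\infty e^{-t}\,k(\Psi_t\sigma)\,dt .$$
Indeed, both sides solve $G+(\sigma^2/a_1)G'=k$, and the right-hand side is bounded. The nonzero solutions of the homogeneous equation are not integrable at $0$, so they are excluded by the boundedness of $\Gamma$. In particular $\Gamma$ and $k$ are continuous on $[0,\sigma_0]$.

We have $0<\p_\sigma\Psi_t\le1$. By induction on the variational equations, each higher derivative of $\Psi_t$ grows at most polynomially in $t$. So $k\in C^n([0,\sigma_0])$ implies $\Gamma\in C^{n+1}([0,\sigma_0])$, and the lemma follows by induction on $n$. \cqfd

\end{document}
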